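\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Factorization formulas for generalized gradients]{Factorization formulas for generalized gradients and the metrics on which they hold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generalized gradients, higher spin Dirac operator, standard Laplacian, Weitzenb\"ock formulas, constant curvature, Cotton tensor}
\subjclass[2020]{53C27, 53C25, 58J60}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Scal}{\mathrm{Scal}}
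\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\hw}{\hat{w}}

\begin{document}

\begin{abstract}
Homma and Tomihisa proved a factorization formula for the Dirac operator on fields with spin $j+1/2$ over spaces of constant curvature. We extend it, in minimal form, to every generalized gradient on every irreducible tensor or spinor bundle. Then we determine, for each gradient and in each dimension $n\ge 3$, all Riemannian metrics on which the formula holds. Outside an explicit list of operators, it characterizes constant curvature. Lastly we return to spin $j+1/2$ and allow an arbitrary bundle endomorphism in each factor. For $j\ge 2$ constant curvature is still necessary, while for the Rarita-Schwinger operator such a formula exists exactly when the Cotton tensor vanishes.
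\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}
Generalized gradients, or Stein-Weiss operators, are the irreducible components of the covariant derivative on tensor and spinor bundles. They include the exterior derivative and the Dirac, twistor and Rarita-Schwinger operators. Fegan proved their conformal covariance in \cite{Fe}. Branson computed their spectra on the sphere in \cite{Br}, the eigenvalues of their symbols were studied in \cite{AB}, and Homma constructed their Weitzenb\"ock formulas in \cite{Ho}. The square of a higher spin Dirac operator is not of Laplace type, and the role of the Lichnerowicz formula is taken by a factorization formula. On $\mathbb{R}^n$, the Dirac operator $D_j$ with spin $j+1/2$ divides a power of the Laplacian \cite{BSSL}, and Eelbode and \v{S}m\'id extended this to all half-integral weights in \cite{ES}. On curved spaces, Homma and Semmelmann treated the Rarita-Schwinger operator $D_1$ on Einstein manifolds in \cite{HS}. Homma and Tomihisa then proved in \cite{HT} that $D_j$ and the standard Laplacian $\Delta$ satisfy
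\begin{equation}\label{eq:HT}
\prod_{s=0}^j\left(D_j^2-\frac{(n+2s-2)^2}{(n+2j-2)^2}\Big(\Delta-\big(s(n+s-2)-\tfrac{n(n-1)}{8}\big)c\Big)\right)=0
\end{equation}
on a space of constant curvature $c$. They gave similar formulas for trace-free symmetric tensors (see also \cite{HW}) and for spinor-valued forms, and left the error terms for other metrics as an open problem. Thus two questions remain: what is the formula for an arbitrary gradient, and how far can the assumption on the curvature be relaxed?

In this article we answer both questions. After preparations in Section \ref{sec:2}, we find in Theorem \ref{thm:fact} all polynomial relations among $\Delta$ and the operators $D^*D$ on an irreducible bundle over a space of constant curvature. This gives a minimal factorization formula for each gradient $D$. It is a short step from Branson's spectra, and our main work is the converse. In Section \ref{sec:4} we attach a curvature term to each gradient. In Section \ref{sec:5} we show that this term obstructs the formula, and we classify the metrics on which the formula holds (Theorems \ref{thm:main} and \ref{thm:four}). For $n\neq 4$ the answer is always one of six classes: all metrics, constant scalar curvature, harmonic curvature, Einstein, conformally flat with constant scalar curvature, and constant sectional curvature. We assume neither compactness nor that the factors commute. One may still hope to save \eqref{eq:HT} by adding curvature terms to its factors. We show in Theorem \ref{thm:spin} of Section \ref{sec:6} that this is impossible for $j\ge 2$. For $j=1$ we compute the error term exactly, and the Einstein condition of \cite{HS} is replaced by the vanishing of the Cotton tensor, which is optimal. Appendix \ref{app:A} contains the calculation needed in Section \ref{sec:4}.

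\section{Generalized gradients on irreducible bundles}\label{sec:2}
Let $(M,g)$ be a connected oriented Riemannian manifold of dimension $n=2m+\epsilon\ge 3$, where $\epsilon\in\{0,1\}$, with a spin structure when half-integral weights occur. For a dominant weight $\rho=(\rho_1,\dots,\rho_m)$ of $\Spin(n)$, let $(\pi,V_\rho)$ be the irreducible unitary representation and $S_\rho$ the associated bundle. We put $l_k=\rho_k+n/2-k$ and write $(r)_p$ for the sequence $r,\dots,r$ of length $p$.

Let $\{e_\mu\}$ be an orthonormal frame, and let $e_{\mu\nu}=e_\mu\wedge e_\nu\in\mathfrak{so}(n)$ send $e_\mu$ to $e_\nu$ and $e_\nu$ to $-e_\mu$. We regard the curvature as a symmetric endomorphism $R$ of $\mathfrak{so}(n)$ by $\nabla^2_{\mu,\nu}-\nabla^2_{\nu,\mu}=-\pi(Re_{\mu\nu})$, so that constant curvature $c$ means $R=c\,\id$. The irreducible parts of $R$ are $\Scal$, the trace-free Ricci tensor $\Ric_0$ and the Weyl tensor $W$, which splits into $W^\pm$ for $n=4$. They belong to mutually inequivalent modules. The standard Laplacian is
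\[
\Delta=\nabla^*\nabla+q(R),\qquad q(R)=-\sum_{\mu<\nu}\pi(e_{\mu\nu})\pi(Re_{\mu\nu}).
\]
For an equivariant endomorphism $F$ of $V_\rho\otimes\C^n$, write $F(u\otimes e_\nu)=\sum_\mu F_{\mu\nu}u\otimes e_\mu$. Then
\begin{equation}\label{eq:skew}
\nabla^*F\nabla=\sum_{\mu<\nu}F_{\mu\nu}\pi(Re_{\mu\nu})\qquad\text{if } F_{\mu\nu}=-F_{\nu\mu}.
\end{equation}
The conformal weight operator $\Omega=-\sum_{\mu<\nu}\pi(e_{\mu\nu})\otimes e_{\mu\nu}$ has $\Omega_{\mu\nu}=\pi(e_{\mu\nu})$, and hence $\Delta=\nabla^*(1-\Omega)\nabla$.

We recall some facts from \cite{Fe}, \cite{Ho}. The module $V_\rho\otimes\C^n$ is the multiplicity free sum of the $V_\lambda$, where $\lambda$ is a dominant weight of the form $\rho\pm\e_k$, or $\lambda=\rho$ when $n$ is odd and $\rho_m>0$. On $V_\lambda$ the operator $\Omega+\frac{n-1}{2}$ acts by
\[
\hw_{\rho\pm\e_k}=\tfrac12\pm l_k,\qquad \hw_\rho=0.
\]
With the orthogonal projection $\Pi_\lambda$, we define the \emph{generalized gradient} $D^\rho_\lambda=\Pi_\lambda\nabla$ and put $B_\lambda=(D^\rho_\lambda)^*D^\rho_\lambda$. The adjoint of $D^\rho_\lambda$ is a nonzero multiple of $D^\lambda_\rho$, for which $\hw$ has the opposite sign.

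A \emph{natural operator of degree $d$} means a linear combination of compositions of $d$ covariant derivatives with bundle maps induced by equivariant linear maps. Symbols are obtained by replacing $\nabla$ with $\sqrt{-1}\xi$, and we always take $|\xi|=1$.

\begin{lemma}\label{lem:nat}
Write a natural operator of degree $d$ as $\sum_kA_k\nabla^{(k)}$, where $\nabla^{(k)}$ is the symmetrized $k$-th derivative. Then $A_d$ is universal, $A_{d-1}=0$, and $A_{d-2}$, $A_{d-3}$ are universal equivariant linear functions of $R$, $\nabla R$ respectively. In particular the order is at most $d-2$ if the symbol of order $d$ vanishes. For constant curvature $c$, the coefficient $A_{d-2k}$ is $c^k$ times a universal tensor and $A_{d-2k-1}=0$.
\end{lemma}
\begin{proof}
Symmetrize by the Ricci identity. Each commutation replaces two derivatives by one factor $R$, on which some of the remaining derivatives may fall.
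\end{proof}

Put $Y_\mu=-\sum_\nu(\nabla_\nu R)e_{\mu\nu}$. The metric has \emph{harmonic curvature} if $Y=0$. This holds for Einstein metrics, and it implies that $\Scal$ is constant.

\begin{lemma}[\cite{SW}]\label{lem:comm}
For $D=D^\rho_\lambda$, the commutator $\Delta D-D\Delta$ is the bundle map
\[
\phi\mapsto\Pi_\lambda\sum_\mu\big(\pi(Y_\mu)-\nabla_\mu q(R)\big)\phi\otimes e_\mu .
\]
\end{lemma}
\begin{proof}
Put $X_\mu=-2\sum_\nu\pi(Re_{\mu\nu})\nabla_\nu\phi-\nabla_{\Ric(e_\mu)}\phi$. By the Ricci identity, the $\mu$-th component of $(\nabla^*\nabla)\nabla\phi-\nabla(\nabla^*\nabla)\phi$ is $X_\mu+\pi(Y_\mu)\phi$. That of $q(R)\nabla\phi-\nabla(q(R)\phi)$ is $-X_\mu-(\nabla_\mu q(R))\phi$. Add them and apply $\Pi_\lambda$, which commutes with $\Delta$.
\end{proof}

Put $m'=[\frac{n-1}{2}]$. Under the stabilizer $\Spin(n-1)$ of $\xi$ we have the multiplicity free decomposition $V_\rho=\bigoplus_{\sigma\prec\rho}U_\sigma$. Here $\sigma\prec\rho$ means that $\sigma=(\sigma_1,\dots,\sigma_{m'})$ satisfies $\sigma_k-\rho_k\in\mathbb{Z}$ and
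\[
\rho_1\ge\sigma_1\ge\rho_2\ge\dots\ge\sigma_{m-1}\ge|\rho_m|\ \ (\epsilon=0),\qquad
\rho_1\ge\sigma_1\ge\dots\ge\rho_m\ge|\sigma_m|\ \ (\epsilon=1).
\]
We set $\ts_k=\sigma_k+\frac{n-1}{2}-k$ and
\[
N_\sigma(z)=\prod_{k=1}^{m'}(z^2-\ts_k^2),\qquad
J_\rho(z)=\frac{(z-\frac12)^{1-\epsilon}}{z^\epsilon\prod_{k=1}^m\big((z-\frac12)^2-l_k^2\big)}.
\]
Each $\hw_\lambda$ is a simple pole of $J_\rho$, and we denote the residue by $\gamma_\lambda$. There is one exception. If $n$ is even and $\rho_m=0$, the summands $\rho\pm\e_m$ share a pole, and for them $\gamma_\lambda$ is half the residue. We define
\begin{equation}\label{eq:ab}
a_\lambda(\sigma)=\gamma_\lambda N_\sigma(\hw_\lambda),\qquad
b_\lambda(\sigma)=\hw_\lambda^2+\sum_{k=1}^{m'}\ts_k^2-\sum_{k=1}^{m'+1}\Big(\frac{n+1}{2}-k\Big)^2 .
\end{equation}

The next lemma and Proposition \ref{prop:sphere} are known from \cite{Br} and \cite{AB}. To fix the constants, we include a proof in the style of the characteristic identities of Bracken, Green and Gould.

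\begin{lemma}\label{lem:symbol}
The symbol of $B_\lambda$ acts on $U_\sigma$ by $a_\lambda(\sigma)$.
\end{lemma}
\begin{proof}
Take $\xi=e_n$ and a unit vector $u\in U_\sigma$. The eigenvalue in question is $|\Pi_\lambda(u\otimes e_n)|^2$. On $\Hom_{\Spin(n-1)}(U_\sigma,V_\rho\otimes\C^n)$, the operator $\Omega+\frac{n-1}{2}$ has the eigenvalues $\hw_\lambda$ with $\sigma\prec\lambda$. The splitting $\C^n=\C e_n\oplus\C^{n-1}$ gives an orthonormal basis of this space. It consists of $h_0:u\mapsto u\otimes e_n$ and one vector $h_\tau$ for each $\tau\prec\rho$ with $U_\sigma\subset U_\tau\otimes\C^{n-1}$.

In this basis the $(0,0)$ entry of the operator is $\frac{n-1}{2}$, and the $(\tau,0)$ entry has squared modulus $x_\tau=\sum_{\mu<n}|\mathrm{pr}_\tau\pi(e_{\mu n})u|^2$. The remaining block comes from the operator $\Omega$ of $\Spin(n-1)$. So it is diagonal, with entries $d_\tau=\mp\ts_k$ for $\tau=\sigma\pm\e_k$ and $d_\sigma=\frac12$. We compute the $(0,0)$ entry of the resolvent by the spectral theorem, by the Schur complement and by Cramer's rule:
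\begin{equation}\label{eq:res}
\begin{split}
\sum_\lambda\frac{|\Pi_\lambda(u\otimes e_n)|^2}{z-\hw_\lambda}
&=\Big(z-\frac{n-1}{2}-\sum_\tau\frac{x_\tau}{z-d_\tau}\Big)^{-1}\\
&=\frac{\prod_\tau(z-d_\tau)}{\prod_{\lambda\succ\sigma}(z-\hw_\lambda)}=J_\rho(z)N_\sigma(z).
\end{split}
\end{equation}
The last equality is clear when all interlacing inequalities are strict. Each equality among them removes the same factor from the numerator and the denominator. Indeed, $\rho_k=\sigma_k$ removes $\lambda=\rho-\e_k$ and $\tau=\sigma+\e_k$; the equality $\sigma_k=\rho_{k+1}$ removes $\rho+\e_{k+1}$ and $\sigma-\e_k$; and $\rho_m=-\sigma_{m'}\ne0$ removes $\rho-\e_m$ and $\sigma-\e_{m'}$. When $\rho_m=\sigma_{m'}=0$, one more pair is removed, namely $(\rho-\e_m,\sigma)$ for even $n$ and $(\rho,\sigma-\e_m)$ for odd $n$.

Now take residues. In the exceptional case the reflection in $e_n^\perp$ preserves $U_\sigma$ and interchanges the two summands, so they contribute equally.
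\end{proof}

\section{The factorization formula on spaces of constant curvature}\label{sec:3}
By Frobenius reciprocity, $L^2(S^n,S_\rho)$ is the multiplicity free sum of the $\Spin(n+1)$-modules $V_\alpha$ with $\alpha=(\alpha_1,\sigma)$, where $\sigma\prec\rho$ and $\alpha_1\in\rho_1+\mathbb{Z}_{\ge0}$.

\begin{proposition}[\cite{Br}]\label{prop:sphere}
On $V_\alpha$ we have $B_\lambda=a_\lambda(\sigma)(\Delta-b_\lambda(\sigma))$.
\end{proposition}
\begin{proof}
The sections in $V_\alpha$ are the functions $h\mapsto\mathrm{pr}_\rho(h^{-1}y)$ on $\Spin(n+1)$ with $y\in V_\alpha$, and $\nabla_\mu$ is differentiation along $e_{n+1,\mu}$. By Schur orthogonality, the eigenvalue of $B_\lambda$ is $x_\lambda=\sum_\mu|\mathrm{pr}_\lambda\pi(e_{\mu,n+1})u|^2$ for a unit vector $u\in V_\rho\subset V_\alpha$. Apply \eqref{eq:res} with $(n+1,\alpha,\rho,\frac12-z)$ in place of $(n,\rho,\sigma,z)$. With $\tilde\alpha_1=\alpha_1+\frac{n-1}{2}$ we obtain
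\[
z+\frac{n-1}{2}-\sum_\lambda\frac{x_\lambda}{z-\hw_\lambda}=(z^2-\tilde\alpha_1^2)J_\rho(z)N_\sigma(z).
\]
In the exceptional case $x_{\rho+\e_m}=x_{\rho-\e_m}$, as one sees from an element of $\Spin(n+1)$ which reverses $e_{n+1}$. Hence $x_\lambda=a_\lambda(\sigma)(\tilde\alpha_1^2-\hw_\lambda^2)$. Finally, $\Delta$ is the Casimir operator of $\Spin(n+1)$, so that $\Delta-b_\lambda(\sigma)=\tilde\alpha_1^2-\hw_\lambda^2$.
\end{proof}

For a gradient $D^\rho_\lambda$ and a real number $c$, we consider the set of pairs
\[
\Lambda_c=\big\{\big(a_\lambda(\sigma),\,a_\lambda(\sigma)b_\lambda(\sigma)c\big)\ \big|\ \sigma\prec\rho\big\},
\]
in which each pair is counted once.

\begin{theorem}[Factorization formula]\label{thm:fact}
Let $(M,g)$ have constant curvature $c$, and let $\rho$ be any dominant weight. Then $\Delta$ and the operators $B_\lambda$ on $S_\rho$ commute with each other. A polynomial $\Phi$ satisfies $\Phi((B_\lambda)_\lambda,\Delta)=0$ if and only if $\Phi((x_\lambda)_\lambda,y)$ vanishes, for each $\sigma\prec\rho$, on the line $x_\lambda=a_\lambda(\sigma)(y-b_\lambda(\sigma)c)$. In particular,
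\begin{equation}\label{eq:fact}
\prod_{(a,\beta)\in\Lambda_c}(B_\lambda-a\Delta+\beta)=0,
\end{equation}
and this polynomial divides every polynomial relation between $B_\lambda$ and $\Delta$.
\end{theorem}
\begin{proof}
If $c=0$, the operators are locally homogeneous with constant coefficients, and the claim is Lemma \ref{lem:symbol}. Let $c\ne0$, and let $A^{(d)}$ be natural operators of degree $2d$. By Lemma \ref{lem:nat}, the coefficient of $\nabla^{(2k)}$ in $\sum_dA^{(d)}$ on $M$ is $c^{-k}$ times that in $\sum_dc^dA^{(d)}$ on $S^n$. So one of these operators vanishes if and only if the other does. The theorem now follows from Proposition \ref{prop:sphere}, because $\Delta$ takes infinitely many values for each $\sigma$.
\end{proof}

\begin{exam}\label{ex:Dj}
For $D_j$ we have $\rho=(j+\frac12,(\frac12)_{m-1})$, $\hw_\lambda=0$ and $|\sigma_1|=s+\frac12$ with $0\le s\le j$. Then $a_\lambda(\sigma)$ is proportional to $(n+2s-2)^2$ and $b_\lambda(\sigma)=s(n+s-2)-\frac{n(n-1)}{8}$. Thus \eqref{eq:fact} is \eqref{eq:HT}.
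\end{exam}

\section{Weitzenb\"ock formulas and their curvature terms}\label{sec:4}
From now on the metric is arbitrary. We call the gradients $D_k^-=D^\rho_{\rho-\e_k}$ with $k\le m'$ the \emph{divergences} on $S_\rho$, and put $B^-_k=(D_k^-)^*D_k^-$. Let $\sigma_*=(\rho_1,\dots,\rho_{m'})$. For a given $D^\rho_\lambda$ we write $a_*=a_\lambda(\sigma_*)$ and $b_*=b_\lambda(\sigma_*)$. By \eqref{eq:ab}, the symbols of the divergences vanish on $U_{\sigma_*}$, and
\begin{equation}\label{eq:bmax}
b_\lambda(\sigma)\le b_*\qquad\text{for all }\sigma\prec\rho .
\end{equation}
Let $v=v_\rho$ be a unit highest weight vector for the torus which rotates the planes $\la e_{2k-1},e_{2k}\ra$. It lies in $U_{\sigma_*}$ for $\xi=e_n$. Among the Weitzenb\"ock formulas of \cite{Br} and \cite{Ho}, we need the following one.

\begin{lemma}\label{lem:W}
For each $D^\rho_\lambda$ there are real constants $\theta_k$ and an equivariant linear map $R\mapsto K(R)\in\End(V_\rho)$ such that, on every manifold,
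\begin{equation}\label{eq:W}
B_\lambda=a_*\Delta+\sum_k\theta_kB_k^-+K(R).
\end{equation}
Moreover $K(c\,\id)=-a_*b_*c$.
\end{lemma}
\begin{proof}
The difference $N_\sigma-N_{\sigma_*}$ is a polynomial in $z^2$ of degree less than $m'$, and $N_{\sigma_*}$ vanishes at the $m'$ distinct points $z^2=(\frac12-l_k)^2$. By Lagrange interpolation, $a_\lambda(\sigma)-a_*$ is a linear combination of the numbers $N_\sigma(\frac12-l_k)$, with coefficients independent of $\sigma$. If $\rho-\e_k$ is dominant, this number is $a_{\rho-\e_k}(\sigma)/\gamma_{\rho-\e_k}$. Otherwise interlacing forces $|\sigma_k|=\rho_k$, and it is zero. So there are $\theta_k$ such that $\nabla^*F\nabla$ has zero symbol for
\begin{equation}\label{eq:F}
F=\Pi_\lambda-a_*(1-\Omega)-\sum_k\theta_k\Pi_{\rho-\e_k}.
\end{equation}
Then \eqref{eq:skew} gives \eqref{eq:W}. The last claim is Proposition \ref{prop:sphere} for $\sigma=\sigma_*$.
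\end{proof}

\begin{exam}
Let $S_j$ be the bundle with spin $j+1/2$, including both chiralities for even $n$. Let $D_j$ and the twistor operator $T_{j-1}:\Gamma(S_{j-1})\to\Gamma(S_j)$ be normalized as components of the twisted Dirac operator on $S_0\otimes\Sym^j_0$. The twisted Lichnerowicz formula gives (\cite[Section 2]{HT})
\begin{equation}\label{eq:Lich}
D_j^2=\Delta-T_{j-1}T_{j-1}^*+K_j,\qquad K_j=\tfrac18\Scal-\mathrm{pr}_{S_j}\circ(\id\otimes q(R)).
\end{equation}
For $j=1$ we have $q(R)=\Ric$, so $K_1$ does not involve the Weyl tensor.
\end{exam}

We call $D^\rho_\lambda$ \emph{basic} if $\rho_m\ge0$ and either $\lambda=\rho+\e_i$ (\emph{raising type}) or $\hw_\lambda=0$ (\emph{Dirac type}). Up to a constant factor and a change of orientation, every gradient is a basic one or its adjoint. Let $r\in\frac12\mathbb{Z}_{\ge0}$ for even $n$, and $r\in\{0,\frac12\}$ for odd $n$. The \emph{chain} $\mathcal{C}_r$ is the sequence of $m$ gradients
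\[
((r)_m)\to(r+1,(r)_{m-1})\to((r+1)_2,(r)_{m-2})\to\dots\to((r+1)_m).
\]
The members of $\mathcal{C}_0$, and the operator $*d$ on $m$-forms for odd $n$, are said to be of \emph{de Rham type}. The chain $\mathcal{C}_{1/2}$ starts with the twistor operator on spinors and is studied in \cite[Section 6]{HT}. For $n=4$ the chains are the sequences known from twistor theory \cite{Hi}. The conformal Killing operator is the gradient $(1,(0)_{m-1})\to(2,(0)_{m-1})$. The next proposition is proved in Appendix \ref{app:A}.

\begin{proposition}\label{prop:K}
Let $D=D^\rho_\lambda$ be basic.
\begin{enumerate}
\item $K$ vanishes on the $\Ric_0$ summand if and only if $D$ is a member of a chain, the Dirac operator or $*d$.
\item Let $n\ge5$. If $K$ vanishes on the Weyl summand, then $D$ is of de Rham type or is the Dirac, twistor, Rarita-Schwinger or conformal Killing operator.
\item Let $n=4$. Put $\rho_\pm=\rho_1\pm\rho_2$, so that $V_\rho=\Sym^{\rho_+}S^+\otimes\Sym^{\rho_-}S^-$, and put $n_\pm=\min(\rho_\pm,\lambda_\pm)$. If $K$ vanishes on the $W^\pm$ summand $\Sym^4S^\pm$, then $n_\pm\le1$.
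\end{enumerate}
\end{proposition}

We prepare three more lemmas. The first is the well-known injectivity of Berezin's symbol.

\begin{lemma}\label{lem:orbit}
If $G\in\Hom(V_\rho,V_{\rho'})$ satisfies $\la Ghv_\rho,hv_{\rho'}\ra=0$ for all $h\in\Spin(n)$, then $G=0$.
\end{lemma}
\begin{proof}
Such maps form a submodule. Suppose that it contains a lowest weight vector $G$. Then $Gv_\rho\ne0$, because $G$ commutes with the negative root vectors. There are positive root vectors $X_1,\dots,X_k$ such that $X_1\cdots X_kGv_\rho$ is a nonzero multiple of $v_{\rho'}$. But this vector is $(\mathrm{ad}X_1\cdots\mathrm{ad}X_k\,G)v_\rho$, which is orthogonal to $v_{\rho'}$.
\end{proof}

\begin{lemma}\label{lem:simple}
Let $D^\rho_\lambda$ be basic and not of de Rham type. Then the function $a_\lambda$ takes a value $a>0$ such that $b_\lambda$ is a nonzero constant on $\{\sigma\mid a_\lambda(\sigma)=a\}$.
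\end{lemma}
\begin{proof}
Let $\lambda=\rho+\e_i$. We have $\ts_k\ge\hw_\lambda$ for $k<i$ and $|\ts_k|<\hw_\lambda$ for $k\ge i$. So $a_\lambda(\sigma)$ is maximal exactly when $\sigma_k=\rho_k$ for $k<i$ and $|\sigma_k|$ is minimal for $k\ge i$. In this case the numbers $\ts_1,\dots,\ts_{i-1},\hw_\lambda,|\ts_i|,\dots,|\ts_{m'}|$ exceed the numbers $\frac{n+1}{2}-k\ge0$ in \eqref{eq:ab} by
\[
\rho_1-1,\ \dots,\ \rho_{i-1}-1,\ \rho_i,\ \dots,\ \rho_m,
\]
followed by $0$ or $\frac12$ for odd $n$. Hence $b_\lambda(\sigma)>0$ unless $\rho=((1)_{i-1},(0)_{m-i+1})$.

For Dirac type, $a_\lambda(\sigma)$ is proportional to $\prod\ts_k^2$. Its largest value and its smallest positive value each determine all $|\ts_k|$. If these values differ, so do the corresponding values of $b_\lambda$, and one of them is nonzero. If they agree, then $\rho=((1)_m)$, which is excluded, or $\rho=((\frac12)_m)$, where $b_\lambda=-n(n-1)/8$.
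\end{proof}

By the Bianchi identities, $C_\mu=Y_\mu+\frac{1}{2(n-1)}e_\mu\wedge d\Scal$ is a nonzero multiple of the Cotton tensor. It has no trace and no totally skew part. For $n\ge4$ it is a nonzero multiple of $\delta W$.

\begin{lemma}\label{lem:tw}
Let $T=\Pi\nabla:\Gamma(S_0)\to\Gamma(S_1)$ be the twistor operator and $L=\Delta-\frac{n+1}{8(n-1)}\Scal$. Then
\[
T^*T=\frac{n-1}{n}L,\qquad LT-TL=Z,\qquad\text{where } Z\psi=\sum_\mu\pi(C_\mu)\psi\otimes e_\mu .
\]
On an irreducible spinor bundle, $Z=0$ is equivalent to $C=0$ for $n\ne4$. For $n=4$, it is equivalent to $\delta W^\pm=0$ on $S^\pm$.
\end{lemma}
\begin{proof}
The first formula follows from $T^*T=\nabla^*\nabla-\frac1nD_0^2$, $q(R)=\frac18\Scal$ and $D_0^2=\Delta+\frac18\Scal$. Since $\sum_\mu e_\mu\cdot\pi(C_\mu)=0$, the map $Z$ takes values in $S_1$. We have $\pi(e_\mu\wedge X)=\frac12(e_\mu\cdot X+\la e_\mu,X\ra)$, and $\Pi$ kills $\sum_\mu e_\mu\cdot\chi\otimes e_\mu$ for every spinor $\chi$. So Lemma \ref{lem:comm} gives
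\[
(\Delta T-T\Delta)\psi=Z\psi-\Big(\frac{1}{4(n-1)}+\frac18\Big)\Pi(\psi\otimes d\Scal),
\]
which is the second formula. For the last claim, $\mathfrak{so}(n)$ is simple for $n\ne4$, and the kernel of the action of $\mathfrak{so}(4)$ on $S^\pm$ is $\Lambda^2_\mp$.
\end{proof}

\section{The metrics satisfying the factorization formula}\label{sec:5}
We say that $D^\rho_\lambda$ \emph{factorizes} on $(M,g)$ if \eqref{eq:fact} holds for some real constant $c$ and some order of the factors. In the following theorems, operators are listed up to a constant factor and a change of orientation.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $n\neq4$. A generalized gradient factorizes on $(M,g)$ if and only if $g$ satisfies the condition in the table.
\begin{center}\small
\begin{tabular}{|c|p{6.6cm}|l|}
\hline
 & gradient & condition\\ \hline
1 & de Rham type, and adjoints & none\\ \hline
2 & Dirac operator, twistor operator $T$ & $\Scal$ is constant\\ \hline
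3 & $T^*$ & harmonic curvature\\ \hline
4 & Rarita-Schwinger operator, conformal Killing operator and its adjoint & Einstein\\ \hline
5 & members of $\mathcal{C}_r$ with $r>0$ other than $T$, and adjoints & $W=0$, $\Scal$ is constant\\ \hline
6 & all others & constant curvature\\ \hline
\end{tabular}
\end{center}
When it factorizes, the factors commute, and $\Scal=n(n-1)c$ except possibly in row 1.
\end{theorem}

\begin{theorem}\label{thm:four}
Let $n=4$. Rows 1 and 2 and the last sentence of Theorem \ref{thm:main} remain valid. The operator $T^*:\Gamma(S_1^+)\to\Gamma(S_0^+)$ factorizes if and only if $\Scal$ is constant and $\delta W^+=0$. Any other gradient factorizes if and only if $\Scal$ is constant and
\[
W^+=0\ \text{ if }n_+\ge2,\qquad W^-=0\ \text{ if }n_-\ge2,\qquad \Ric_0=0\ \text{ if }n_+,n_-\ge1 .
\]
\end{theorem}

The factors of \eqref{eq:fact} need not commute a priori, and several of them may have the same symbol. For this reason we do not expand the product, but estimate the rank of each factor.

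Fix $B=B_\lambda$ and an eigenvalue $a$ of its symbol, with eigenspace $\mathcal{U}_a$. Let
\begin{equation}\label{eq:P}
P=\prod_{a'\ne a}\frac{B-a'\Delta}{a-a'},
\end{equation}
where $a'$ runs over the other eigenvalues in a fixed order. This is a natural operator of even degree $d$, whose symbol is the projection onto $\mathcal{U}_a$. By Lemma \ref{lem:nat}, $(B-a\Delta)P$ has order at most $d$. Let $Q_a(R,\xi)$ be the symbol of order $2d$ of $P^*(B-a\Delta)P$. It is Hermitian with image in $\mathcal{U}_a$, so we regard it as an endomorphism of $\mathcal{U}_a$. It is linear in $R$ and equivariant.

\begin{lemma}\label{lem:Q}
Let $P'$ be a natural operator of degree $d'$ whose symbol $p'$ takes values in $\mathcal{U}_a$. Then $P'^*(B-a\Delta)P'$ has order at most $2d'$, and its symbol of that order is $p'^*Q_ap'$.
\end{lemma}
\begin{proof}
Put $A=B-a\Delta$, $P_1=PP'$ and $P_2=P'\Delta^{d/2}$. By Lemma \ref{lem:nat}, $AP'$ has order at most $d'$, the operators $AP_1$ and $AP_2$ have order at most $d+d'$, and $E=P_1-P_2$ has order at most $d+d'-2$. So $P_1^*AP_1-P_2^*AP_2=E^*AP_1+(AP_2)^*E$ has order less than $2(d+d')$. Compare the symbols of that order.
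\end{proof}

\begin{proposition}\label{prop:rank}
Suppose that \eqref{eq:fact} holds on $(M,g)$ in some order. Then, at every point $x$ and for every $\xi$, each eigenvalue of $Q_a(R_x,\xi)$ is $-\beta$ for some $(a,\beta)\in\Lambda_c$.
\end{proposition}
\begin{proof}
Take coordinates and a frame near $x$, and expand all coefficients in Taylor series. Our operators become matrices over the ring $\mathcal{D}$ of differential operators with coefficients in $\C[[x_1,\dots,x_n]]$. Its graded ring $\C[[x]][\xi]$ is a Noetherian domain. Hence $\mathcal{D}$ is also a Noetherian domain and has a skew field of fractions, over which we take ranks.

We use orders with weights, as Douglis and Nirenberg do. Suppose that the entries of a matrix $\mathcal{A}$ satisfy $\mathrm{ord}\,\mathcal{A}_{ik}\le t_i+t_k$. We claim that the rank of $\mathcal{A}$ is at least the rank at $(x,\xi)$ of the matrix of symbols of orders $t_i+t_k$. Take a square submatrix whose symbol is invertible at $(x,\xi)$. If it had a nonzero null vector, then we could clear denominators and get one, $(u_k)$, over $\mathcal{D}$. The symbols of those $u_k$ for which $\mathrm{ord}\,u_k+t_k$ is maximal would give a null vector of the symbol matrix over $\C[[x]][\xi]$. This is impossible because its determinant is nonzero.

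Let $A=B-a\Delta+\beta$. We apply the claim to
\[
\begin{pmatrix}1\\ P^*\end{pmatrix}A\begin{pmatrix}1&P\end{pmatrix}
=\begin{pmatrix}A&AP\\ P^*A&P^*AP\end{pmatrix}
\]
with the weights $1$ and $d$ for the two blocks. Since $AP$ and $P^*A$ have order at most $d$, the symbol matrix is block diagonal. The first block has rank $\dim V_\rho-\dim\mathcal{U}_a$, and the second is $Q_a+\beta$ on $\mathcal{U}_a$. Therefore
\[
\mathrm{corank}\,(B-a\Delta+\beta)\le\dim\ker(Q_a+\beta).
\]
The corank of a product is at most the sum of the coranks, so \eqref{eq:fact} implies
\[
\sum_a\dim\mathcal{U}_a=\dim V_\rho\le\sum_{(a,\beta)\in\Lambda_c}\dim\ker(Q_a+\beta).
\]
As the pairs $(a,\beta)$ are distinct, these kernels span each $\mathcal{U}_a$.
\end{proof}

\begin{proof}[Proof of necessity in Theorems \ref{thm:main} and \ref{thm:four}]
Let $D=D^\rho_\lambda$ be basic and not of de Rham type, and suppose that $D$ or $D^*$ factorizes. In the second case we rescale and apply the above results to $DD^*$. The pairs $(a,\beta)$ with $a\ne0$ are the same for $D^*D$ and $DD^*$. Indeed, the symbol of $D$ is $\Spin(n-1)$-equivariant, and $b_\lambda(\sigma)$ depends only on $\hw_\lambda^2$ and $\sigma$.

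\emph{Step 1: $\Scal=n(n-1)c$.} Write $\Scal(x)=n(n-1)c'$. Take $a$ and the constant $b\neq0$ from Lemma \ref{lem:simple}. Proposition \ref{prop:rank} gives $Q_a(R_x,\xi)=-abc$ for all $\xi$. Applied to a space of constant curvature $c'$, it gives $Q_a(c'\id,\xi)=-abc'$. The mean of $\mathrm{tr}\,Q_a(R,\xi)$ over $\xi$ is an invariant linear function of $R$, so it takes the same value at $R_x$ and at $c'\id$. Thus $c'=c$.

\emph{Step 2: in every frame, $\la K(R_x)v,v\ra$ is a Rayleigh quotient of $Q_{a_*}(R_x,e_n)$.} Let $\Pi_*$ be the projection onto the common kernel of the symbols of the divergences on $S_\rho$. Its image contains $v$ for $\xi=e_n$, and it lies in $\mathcal{U}_{a_*}$ by \eqref{eq:W}. Applying \eqref{eq:P} to $\sum B_k^-$ and the eigenvalue $0$, we get a natural operator $P_0$ with symbol $\Pi_*$. Let $d$ be its degree. Since $D_k^-P_0$ has order at most $d-1$, the formula \eqref{eq:W} shows that $P_0^*(D^*D-a_*\Delta)P_0$ has the symbol $\Pi_*K\Pi_*$. By Lemma \ref{lem:Q}, this proves the claim for $D^*D$.

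For $DD^*$ we take $P'=DP_0$. Then
\begin{multline*}
P'^*(DD^*-a_*\Delta)P'\\
=(D^*DP_0)^*\Big(K+\sum\theta_kB^-_k\Big)P_0+a_*P'^*(D\Delta-\Delta D)P_0 .
\end{multline*}
The operator $D_k^-D^*DP_0$ has order at most $d+1$ by Lemma \ref{lem:nat}, and the commutator has order zero by Lemma \ref{lem:comm}. Hence the symbol of order $2d+2$ is $a_*\Pi_*K\Pi_*$. We have $|p'v|^2=a_*$, which is positive for a basic gradient by \eqref{eq:ab}. So the claim follows again from Lemma \ref{lem:Q}.

\emph{Step 3: $K(R_x-c\,\id)=0$.} Consider the function
\[
f(h)=\la K(R_x)hv,hv\ra+a_*b_*c\qquad(h\in\Spin(n)).
\]
By Step 2 and Proposition \ref{prop:rank}, each value of $f$ is a convex combination of numbers $a_*(b_*-b_\lambda(\sigma))c$. So $f$ does not change sign, by \eqref{eq:bmax}. Its mean is zero by Step 1 and Lemma \ref{lem:W}. Hence $f=0$, and Lemma \ref{lem:orbit} proves the claim.

The kernel of $K$ is a sum of irreducible summands of the space of curvature tensors. So Proposition \ref{prop:K} gives all the stated conditions on $\Ric_0$, $W$ and $W^\pm$.

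It remains to treat $T^*$. By Step 1, and after taking the adjoint if necessary, its formula reads $TT^*(TT^*-\frac{n-1}{n}L)=0$. By Lemma \ref{lem:tw},
\begin{equation}\label{eq:TZ}
TT^*\Big(TT^*-\frac{n-1}{n}L\Big)=-\frac{n-1}{n}TZ^*
\end{equation}
on every manifold. The symbol of $T$ is injective, so $Z=0$. Together with constant scalar curvature, this is the stated condition.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{thm:main} and \ref{thm:four}]
Call a gradient $D$ \emph{good} if $D^*D$ commutes with $\Delta$ and \eqref{eq:fact} holds. In row 1, the operator $B=D^*D$ is a multiple of $d^*d$, $dd^*$ or $\Delta$. So it commutes with $\Delta$ and satisfies $B(B-a\Delta)=0$ for every metric, and even $B=a\Delta$ if its symbol is invertible. By the minimality in Theorem \ref{thm:fact}, this is \eqref{eq:fact} for every $c$. In the other cases we put $c=\Scal/(n(n-1))$ and use two observations.

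(a) \emph{If $D$ is good and $\Delta D=D\Delta$, then $D^*$ is good.} Let $\Psi(x,y)$ be the product of the factors $x-ay+\beta$ with $a\ne0$, and put $X=D\Psi(D^*D,\Delta)$. Then $X^*X=0$. Testing on compactly supported sections, we get $X=0$, and hence $D^*\Psi(DD^*,\Delta)=0$. This gives $DD^*\Psi(DD^*,\Delta)=0$. If the symbol of $D^*$ is injective, it also gives $\Psi(DD^*,\Delta)=0$.

(b) \emph{Suppose that $S_\rho$ has no divergence, or only one, which is good. If $K(R)=K(c\,\id)$ for $D^\rho_\lambda$, then $D^\rho_\lambda$ is good.} With no divergence, \eqref{eq:W} is already the formula. With one divergence, \eqref{eq:W} turns the left side of \eqref{eq:fact} into a polynomial in $B^-$ and $\Delta$, which is a relation on spaces of constant curvature $c$. By Theorem \ref{thm:fact}, it is divisible by the polynomial \eqref{eq:fact} for $B^-$.

Row 2 follows from (b) and the Lichnerowicz formula. The statements on $T^*$ follow from (a) and Lemma \ref{lem:tw}. In row 4, the only divergence is $T^*$ or $d^*$, which is good on an Einstein manifold. The Weyl tensor does not enter $K$, by \eqref{eq:Lich} for $D_1$, and because $\End(\C^n)$ has no Weyl summand for the conformal Killing operator. So (b) applies. The adjoint of the latter operator is good by (a) and Lemma \ref{lem:comm}, since $Y=0$ and $q(R)=\Ric$ is constant. This also covers $n=4$ with $n_+=n_-=1$.

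Consider row 5, which is empty for $n=3$. We first show that $\Delta D=D\Delta$ for every member $D=D^\rho_\lambda$ of $\mathcal{C}_r$. Since $W=0$ and $\Scal$ is constant, $\nabla\Ric$ is totally symmetric and trace-free, and it determines $\nabla R$. So the commutator is given by an equivariant linear map $\Sym^3_0\to\Hom(V_\rho,V_\lambda)$. Equivalently, it is given by an equivariant function $\varphi:S^{n-1}\to\Hom(V_\rho,V_\lambda)$ whose entries are spherical harmonics of degree three. An equivariant function is determined by the $\Spin(n-1)$-map $\varphi(e_n)$. For even $n$, the modules $V_\rho$ and $V_\lambda$ have only one constituent in common. For odd $n$ they have two, which are interchanged by any element reversing $e_n$. In both cases the odd equivariant functions form a space of dimension at most one. This space contains the symbol of $D$, which has degree one. Hence $\varphi=0$.

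Each member of $\mathcal{C}_r$ has $K(R)=K(c\,\id)$ by Proposition \ref{prop:K}(1). The source of the first member has no divergence. The only divergence on the source of any other member is the adjoint of the preceding member. Using (b) and (a) alternately, we see that all members and their adjoints are good.

Finally let $n=4$. By symmetry and Theorem \ref{thm:fact}, only the case $n_+\ge2$, $n_-\le1$ remains. Then $W^+=0$ and $\Scal$ is constant. Note that $W^-$ does not occur in $\End(V_\rho)$ if $\rho_-\le1$.

If $n_-=0$, our gradient or its adjoint belongs to a chain. For a member of a chain, all summands of $\Hom(V_\rho,V_\lambda)$ have the form $\Sym^kS^+\otimes S^-$. By the second Bianchi identity, the components of $\nabla R$ of this form are $\nabla W^+$ and $d\Scal$. So $\Delta D=D\Delta$, and the induction along the chain works as before.

If $n_-=1$, then $g$ is Einstein. After passing to the adjoint if necessary, we have $\rho_-=1$. The only divergence on $S_\rho$ is the adjoint of a member of a chain, so it is good. By (b), $D^\rho_\lambda$ is good. Since $Y=0$ and $q(R)$ is constant on $S_\rho$, its adjoint is good by Lemma \ref{lem:comm} and (a).
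\end{proof}

\begin{exam}
In every dimension, \eqref{eq:HT} holds for some constant $c$ exactly when $\Scal$ is constant ($j=0$), $g$ is Einstein ($j=1$), or $g$ has constant curvature ($j\ge2$). On the other hand, the gradients in the chains factorize on $S^1\times S^{n-1}$, which is not Einstein.
\end{exam}

\section{Curvature corrections for spinor fields with spin $j+1/2$}\label{sec:6}
The Lichnerowicz formula holds for every metric once the constant $c$ is replaced by a function. We now ask whether \eqref{eq:HT} can be repaired in a similar way. We allow arbitrary terms of order zero, which need not be built from the curvature. Put $a_s=(n+2s-2)^2/(n+2j-2)^2$.

\begin{theorem}\label{thm:spin}
Let $(M,g)$ be a connected Riemannian spin manifold with $n\ge3$, and let $j\ge1$. Consider the equation
\begin{equation}\label{eq:E}
\prod_{s=0}^j(D_j^2-a_s\Delta-E_s)=0
\end{equation}
for smooth sections $E_0,\dots,E_j$ of $\End(S_j)$, with the factors in increasing or decreasing order of $s$.
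\begin{enumerate}
\item For $j\ge2$, it has a solution if and only if $g$ has constant curvature.
\item For $j=1$, it has a solution if and only if the Cotton tensor vanishes. In fact, on every manifold we have
\begin{multline}\label{eq:RS}
\Big(D_1^2-\Delta-\frac{n-8}{8n}\Scal+\Ric_0\Big)\\
\times\Big(D_1^2-\frac{(n-2)^2}{n^2}\Big(\Delta+\frac{\Scal}{8}\Big)+\Ric_0\Big)=-\frac{16(n-1)}{n^3}TZ^*,
\end{multline}
where $\Ric_0$ acts by $\mathrm{pr}_{S_1}\circ(\id\otimes\Ric_0)$, and $T$, $Z$ are as in Lemma \ref{lem:tw}.
\end{enumerate}
\end{theorem}

We realize the fiber $V_j$ of $S_j$ as the space of spinor-valued monogenic polynomials on $\mathbb{R}^n$ which are homogeneous of degree $j$ (\cite{BSSL}). The symbol of $T_{j-1}^*$ is then a nonzero multiple of $\partial_\xi$ on each irreducible summand. Let $\Pi_s$ be the projection of $V_j$ onto the constituents with $|\sigma_1|=s+\frac12$. There the symbol of $D_j^2$ acts by $a_s$. The image of $\Pi_j$ is $\ker\partial_\xi$. Let $\Pi'$ be the projection of $V_{j-1}$ onto $\ker\partial_\xi$.

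\begin{lemma}\label{lem:G}
If $G\in\End(V_j)$ satisfies $\Pi'\partial_\xi G\Pi_j=0$ for all $\xi$, then $G$ is a scalar on each irreducible summand of $V_j$.
\end{lemma}
\begin{proof}
These endomorphisms form a submodule $\mathcal{N}$. Suppose that it contains a lowest weight vector $G$ of weight $-\eta\ne0$. Then $\eta_1\ge1$, and $Gv\ne0$ for a highest weight vector $v$ of some summand. Call the first entry of a weight its height. The maximal height in $V_j$ is $j+\frac12$, and a vector killed by all root vectors of height one has maximal height. So there are $k=\eta_1-1$ such root vectors for which
\[
z=X_1\cdots X_kGv=G'v,\qquad G'=\mathrm{ad}X_1\cdots\mathrm{ad}X_k\,G\in\mathcal{N},
\]
is nonzero and has height $j-\frac12$.

Let $\xi\perp e_1,e_2$. Then $\partial_\xi$ preserves the height, so it kills the vectors of maximal height in $V_j$ and in $V_{j-1}$. Hence $\Pi_jv=v$ and $\partial_\xi z=\Pi'\partial_\xi G'\Pi_jv=0$. Thus $z$ depends only on the first two variables. But a monogenic polynomial of degree $j$ in these variables is a sum of vectors of height $\pm(j+\frac12)$, a contradiction. So $\Spin(n)$ acts trivially on $\mathcal{N}$, and Schur's lemma applies.
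\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin}]
Sufficiency in (1) is \eqref{eq:HT}. We have $T_0T_0^*=\frac4nTT^*$. So by \eqref{eq:Lich}, the two factors in \eqref{eq:RS} are $-\frac4nTT^*$ and $-\frac4n(TT^*-\frac{n-1}{n}L)$. Then \eqref{eq:TZ} gives \eqref{eq:RS}, and sufficiency in (2) follows.

Conversely, suppose that \eqref{eq:E} holds. Put $\tau=T_{j-1}$ and $t_s=1-a_s$. By \eqref{eq:Lich}, and after taking the adjoint if necessary, we have
\[
A_jA_{j-1}\cdots A_0=0,\qquad A_s=\tau\tau^*-t_s\Delta-G_s,
\]
with bundle endomorphisms $G_s$, where $t_j=0$. We give the $G_s$ degree two. It remains true that the order drops by two when the top symbol vanishes.

The symbol of $X=A_{j-1}\cdots A_0$ is a nonzero multiple of $\Pi_j$, so $\tau^*X$ has order at most $2j-1$. We take the symbol of order $4j$ in
\[
0=X^*A_jX=(\tau^*X)^*\tau^*X-X^*G_jX
\]
and get $\Pi_jG_j\Pi_j=0$ for all $\xi$. Then $G_j=0$ by Lemma \ref{lem:orbit}. Since the symbol of $\tau$ is injective, we conclude that $\tau^*X=0$.

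Let $j=1$. Write $A_0=\frac4n(TT^*-\frac{n-1}{n}L-G)$ with a bundle endomorphism $G$. By Lemma \ref{lem:tw}, the equation $\tau^*X=0$ becomes $\frac{n-1}{n}Z^*+T^*G=0$. Its symbol gives $\partial_\xi G=0$ for all $\xi$. So $G=0$, and then $Z=0$.

Let $j\ge2$. Put $\tau'=T_{j-2}$ and $G=G_{j-1}$. On $S_{j-1}$, the formula \eqref{eq:W} reads $\tau^*\tau=t_{j-1}\Delta+\theta\tau'\tau'^*+K'$, where $K'$ is a positive multiple of the curvature term of the gradient $S_{j-1}\to S_j$. With $X'=A_{j-2}\cdots A_0$ we obtain
\[
0=\tau^*X=\big(\theta\tau'\tau'^*\tau^*+K'\tau^*-\tau^*G+t_{j-1}(\Delta\tau^*-\tau^*\Delta)\big)X'.
\]
The symbol of $X'$ has the same image as $\Pi_j+\Pi_{j-1}$, so $\tau'^*\tau^*X'$ has order at most $2j-2$. Let $P_0$ be the natural operator on $S_{j-1}$ with symbol $\Pi'$ from Step 2 above, and let $d$ be its degree. Then $P_0^*\tau'$ has order at most $d-1$. Multiply the equation by $P_0^*$ from the left and take the symbol of order $d+2j-1$. The first term does not contribute, and neither does the last, by Lemma \ref{lem:comm}. We get
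\[
\Pi'(K'\partial_\xi-\partial_\xi G)(\Pi_j+\Pi_{j-1})=0 .
\]

Since $\partial_\xi\Pi_j=0$, Lemma \ref{lem:G} shows that at each point $G$ is a scalar on each summand of $V_j$. The map $\partial_\xi$ sends the image of $\Pi_{j-1}$ onto that of $\Pi'$ and preserves chirality. So on each summand of $V_{j-1}$, the operator $\Pi'K'\Pi'$ is a multiple of $\Pi'$ with a coefficient independent of $\xi$. By Lemma \ref{lem:orbit}, $K'(R_x)$ is a scalar there. Hence $K'$ kills the $\Ric_0$ and Weyl parts of $R_x$.

For $j\ge2$ the gradient $\tau$ is in neither list of Proposition \ref{prop:K}(1), (2). For $n=4$, its two chiral halves have $n_+=j$ and $n_-=j$ respectively. Therefore $\Ric_0=0$ and $W=0$, and $g$ has constant curvature.
\end{proof}

\begin{rem}
Unlike Theorems \ref{thm:main} and \ref{thm:four}, Theorem \ref{thm:spin} uses the order of the factors. Its proof needs the factor with $s=j$ at one end and the factor with $s=j-1$ next to it. We make no claim about corrected formulas in other orders or for other highest weights.
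\end{rem}

\appendix
\section{Calculation of the curvature terms}\label{app:A}
We prove Proposition \ref{prop:K}. Write $a=a_*>0$. Let $H_1,\dots,H_m$ be the basis of the Cartan subalgebra dual to $\e_1,\dots,\e_m$. Choose root vectors with $X_\alpha^*=X_{-\alpha}$ such that $H_\alpha=[X_\alpha,X_{-\alpha}]$ acts on a vector of weight $\eta$ by $\la\eta,\alpha\ra$.

The operator $F$ in \eqref{eq:F} defines an equivariant map $e_{\mu\nu}\mapsto F_{\mu\nu}$ from $\mathfrak{so}(n,\C)$ to $\End(V_\rho)$, which we also denote by $F$. Then $F=\sum F(H_k)\otimes H_k+\sum F(X_{-\alpha})\otimes X_\alpha$. For a weight $\eta$ of $\C^n$ with unit weight vector $f_\eta$, put $p(\eta)=|\Pi_\lambda(v\otimes f_\eta)|^2$, and let $p_k=p(\e_k)$. The weight $\rho+\e_k$ does not occur in the target of any divergence. So \eqref{eq:F} gives
\[
\kappa_k:=\la F(H_k)v,v\ra=\la F(v\otimes f_{\e_k}),v\otimes f_{\e_k}\ra=p_k+a(\rho_k-1).
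\]

\subsection*{The value on the highest weight vector}
Suppose that $R$ preserves the Cartan subalgebra and that $RX_{\pm\alpha}=r_\alpha X_{\pm\alpha}$. For $\alpha>0$ we have $\pi(X_\alpha)v=0$, and by equivariance
\[
\la F(X_\alpha)\pi(X_{-\alpha})v,v\ra=\la F(H_\alpha)v,v\ra=\la\kappa,\alpha\ra .
\]
Hence \eqref{eq:skew} gives
\begin{equation}\label{eq:hw}
-\la K(R)v,v\ra=\la R\kappa,\rho\ra+\sum_{\alpha>0}r_\alpha\la\kappa,\alpha\ra .
\end{equation}

First let $Re_{\mu\nu}=Ee_\mu\wedge e_\nu+e_\mu\wedge Ee_\nu$, where the symmetric tensor $E$ has the eigenvalue $x_k$ on the $k$-th plane, and $x_0$ on $e_n$ for odd $n$. Then \eqref{eq:hw} equals
\[
\sum_{k=1}^m2x_k\Big(\kappa_kl_k+\sum_{h<k}\kappa_h\Big)+\epsilon x_0\sum_{h=1}^m\kappa_h .
\]
The functional $\la K(\cdot)v,v\ra$ is invariant under the torus, and every symmetric tensor invariant under the torus has the above form. So by Lemma \ref{lem:orbit}, $K$ vanishes on the $\Ric_0$ summand if and only if this expression is a multiple of $\mathrm{tr}\,E$. This means that
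\begin{equation}\label{eq:ric}
\kappa_k(l_k-1)=\kappa_{k+1}l_{k+1}\quad(1\le k<m),\qquad \epsilon\,\kappa_m(l_m-1)=0 .
\end{equation}

Next let $n\ge4$ and $\alpha=\e_1\pm\e_2$. The elements $H_\alpha$, $X_\alpha$, $X_{-\alpha}$ span $\Lambda^2_\pm\C^4$. The endomorphism with the eigenvalues $2,-1,-1$ on them, extended by zero, is a Weyl tensor. For this tensor \eqref{eq:hw} equals
\begin{equation}\label{eq:weyl}
\la\kappa,\alpha\ra\big(\la\rho,\alpha\ra-1\big).
\end{equation}

\subsection*{Dirac type}
Here $\rho_m>0$, and $\rho_m=\frac12$ for even $n$. The weight $\rho+\e_k$ does not occur in $V_\lambda$, so $\kappa_k=a(\rho_k-1)$. The equations \eqref{eq:ric} force $\rho_m\in\{\frac12,1\}$, and they force all $\kappa_k$ to have the same sign. So they hold exactly for $\rho=((\frac12)_m)$ and $\rho=((1)_m)$, that is, for the Dirac operator and $*d$.

If \eqref{eq:weyl} vanishes for $\alpha=\e_1+\e_2$, then $\rho_1+\rho_2\in\{1,2\}$. This adds only the Rarita-Schwinger operator. For $n=4$ we have $n_+=\rho_+-1$ and $n_-=\rho_-$, and \eqref{eq:weyl} equals $a\,n_\pm(n_\pm-1)$.

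\subsection*{Raising type}
Let $\lambda=\rho+\e_i$. Then $p_k=0$ for $k<i$, by weights. We find the other $p_k$ by a recursion like that of Perelomov and Popov. For $f=f_\eta$ we have
\[
\Omega(v\otimes f)=\la\rho,\eta\ra v\otimes f+\sum_{\alpha>0}\big(X_{-\alpha}(v\otimes X_\alpha f)-v\otimes X_{-\alpha}X_\alpha f\big).
\]
Here $|X_\alpha f|=1$ when $\eta+\alpha$ is a weight of $\C^n$, and $X_\alpha f=0$ otherwise. Pairing with $\Pi_\lambda(v\otimes f)$, we get
\[
\big(\rho_i-i+1-\la\rho,\eta\ra\big)p(\eta)=\sum_{\alpha>0,\ X_\alpha f\ne0}\big(p(\eta+\alpha)-p(\eta)\big).
\]
For $\eta=\e_k$ this says $(l_i-l_k)p_k=\sum_{h<k}p_h$, and so
\[
(l_i-l_{k+1})p_{k+1}=(l_i-l_k+1)p_k\qquad(i\le k<m).
\]

Recall that $a=|\Pi_\lambda(v\otimes e_n)|^2$. For odd $n$ we have $a=p(0)$ and $(l_i+\frac12)p(0)=\sum_{h\le m}p_h$. For even $n$ we have $2a=p_m+p(-\e_m)$ and $(l_i+l_m)p(-\e_m)=\sum_{h<m}p_h$, where $p(-\e_m)=0$ by weights if $i=m$. Therefore
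\begin{equation}\label{eq:pm}
\frac{p_m}{a}-1=\begin{cases}\rho_m/(l_i-l_m+1)&n\text{ odd},\\ \rho_m/l_i&n\text{ even},\ i<m,\\ 1&n\text{ even},\ i=m.\end{cases}
\end{equation}
It follows that $p_i\ge\dots\ge p_m\ge a$, and that $p_k=p_{k+1}$ if $k\ge i$ and $\rho_k=\rho_{k+1}$. Thus
\[
\kappa_k=a(\rho_k-1)\ge0\quad(k<i),\qquad\kappa_k\ge a\rho_k\ge0\quad(k\ge i).
\]
For $k\ne i-1$ we also have $\kappa_k\ge\kappa_{k+1}$, with equality exactly when $\rho_k=\rho_{k+1}$.

We prove (1). We have $l_k-1\ge l_{k+1}\ge0$, with equality in the first place exactly when $\rho_k=\rho_{k+1}$. So the equations \eqref{eq:ric} with $k\ne i-1$ say that $\rho=((t)_{i-1},(r)_{m-i+1})$ with $t\ge r+1$. For odd $n$, the last equation says that $r\in\{0,\frac12\}$. In all these cases \eqref{eq:pm} gives $\kappa_il_i=ar(l_i+1)$. If $i>1$, the remaining equation is
\[
(t-1)(l_i+t-r)=r(l_i+1).
\]
The left side is strictly increasing for $t\ge r+1$, and equality holds at $t=r+1$. So \eqref{eq:ric} holds exactly for the members of the chains.

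We prove (2). If $D$ is not of de Rham type, then $\kappa_1>0$ and $\kappa_2\ge0$. So \eqref{eq:weyl} vanishes for $\alpha=\e_1+\e_2$ only if $\rho_1+\rho_2=1$. This leaves the twistor operator and the conformal Killing operator.

We prove (3). If $i=1$, then $n_\pm=\rho_\pm$, and $\kappa_1\pm\kappa_2>0$ whenever $\rho_\pm>0$. So \eqref{eq:weyl} is nonzero for $n_\pm\ge2$. If $i=2$, then $\kappa=a(\rho_1-1,\rho_2+1)$, $n_+=\rho_+$ and $n_-=\rho_--1$. So \eqref{eq:weyl} equals $a\,n_\pm(n_\pm-1)$. This completes the proof of Proposition \ref{prop:K}.

\end{document}
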